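# Information-theoretic limits for learning the dynamics of a high-dimensional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $p$-dimensional time series is driven by an unknown $p\times p$ interaction matrix with i.i.d. entries, and one trajectory of length proportional to $p$ is observed. We prove a single-letter formula for the limiting mutual information between the matrix and the trajectory. We also determine the minimum mean-square error on the matrix for all but countably many sampling ratios. The results hold for every centered sub-Gaussian prior, for vector autoregressions throughout the stable range, and for the asymmetric kinetic Ising model at every positive temperature. Unlike in regression on exogenous covariates, the design is generated by the signal, contains the past responses, and need not be Gaussian.

## I. Introduction

Multivariate time series are often recorded in order to find out how their components act on one another. Economists fit vector autoregressions to panels of indicators, and neuroscientists fit kinetic Ising models to spike trains [2, 3]. The unknown is a matrix with $p^2$ entries, and the data is a single trajectory whose length $N$ may be comparable to $p$. A dense matrix cannot in general be recovered in this regime, so one asks exactly how well it can be estimated.

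For regression on independent Gaussian covariates, this question is answered by replica formulas for the mutual information and the minimum mean-square error (MMSE) [4, 5]. Tieplova, Lahiry and Barbier [1] brought that theory to time series. They regress a scalar response on a Gaussian autoregressive process that is independent of the signal and has a known diagonal transition matrix. In this article the transition matrix is itself the signal, and the dynamics may be nonlinear.

### A. Setting

Let $P_0$ be a sub-Gaussian law with mean $0$ and variance $1$. Examples are the Gaussian, Rademacher and Bernoulli–Gaussian laws. Let $J$ be a $p\times p$ matrix with i.i.d. entries of law $P_0$, and put $A=J/\sqrt p$. The initial state $x_0\in\mathbb R^p$ is independent of $J$. Given $J$ and the past, the coordinates of $x_{t+1}$ are independent, with

$$x_{t+1,j}\sim P\big(\cdot\mid (Ax_t)_j\big).\tag{1.1}$$

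We observe $x_0,\dots,x_N$, where $N/p\to c\in(0,\infty)$. Below, $G$ and $G'$ are independent standard normal variables.

*Case 1: vector autoregression.* Here $P(\cdot|z)=\mathcal N(bz,1-b^2)$ with $0<|b|<1$, and $x_0\sim\mathcal N(0,I)$. The spectral radius of $A$ tends to $1$, so this is the whole stable range. The innovation variance is only a normalization.

*Case 2: kinetic Ising model.* Here $x_0$ is uniform on $\{\pm1\}^p$ and $P(y|z)=(1+yg(z))/2$ for $y=\pm1$. The function $g:\mathbb R\to(-1,1)$ is odd and $C^2$, and $\ln(1+g)$ has a bounded second derivative. This covers $g(z)=\tanh(z/T)$ and $g(z)=\operatorname{erf}(z/T)$ for every $T>0$. We put $b=\mathbb Eg'(G)$.

In both cases $b=\mathbb E[GY]$ for $Y\sim P(\cdot|G)$. We write $\kappa=b^2<1$ and $\sigma=\sqrt{1-\kappa}$. The density $P$ is continuous in $z$, and since $\partial_z^2\ln P$ is bounded,

$$-C(1+|y|^2+z^2)\le\ln P(y|z)\le C,\quad \mathbb E[|Y|^4\,|\,z]\le C(1+z^4),\quad D_{\rm KL}\big(P(\cdot|z)\,\|\,P(\cdot|z')\big)\le C(z-z')^2.\tag{1.2}$$

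In Case 2 the Fisher information $g'^2/(1-g^2)$ is bounded, and hence so are $g'$ and $g''$.

The posterior factorizes over the rows $J_j$:

$$dP(J\,|\,x_0,\dots,x_N)\ \propto\ \prod_{j\le p}\Big[dP_0^{\otimes p}(J_j)\prod_{t<N}P\big(x_{t+1,j}\,\big|\,J_jx_t/\sqrt p\big)\Big].\tag{1.3}$$

Each factor has the form of a generalized linear model. However, its covariates depend on the signal and on the earlier responses, and they are correlated in space and in time. In Case 2 their stationary law is not explicit.

### B. Related literature

Most statistical results on learning dynamics give rates of estimation, for sparse matrices [2, 7] or for long trajectories [6]. Exact asymptotics for the stochastic regression model are given in [1]. Lahiry and Tieplova [8] analyze ridge regression in that model and note that endogenous lagged covariates fall outside their setting. The replica formulas for structured designs in [9, 10, 11] also assume a design independent of the signal.

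For Case 2, Mézard and Sakellariou [12] derived the mean-field equations that appear in (3.15). The work closest to ours is that of Bachschmid-Romano and Opper [13]. For Gaussian couplings, they used the replica method to compute the error of a linear estimator and the large-$c$ error of maximum likelihood. They assumed that the trajectory can be replaced by independent Gaussian covariates, whose covariance spectrum they identified (see also [14]). They left the Bayes estimator and general priors for future work. We prove that their replacement is exact for the mutual information, and we compute the Bayes error. To our knowledge, no formula for non-Gaussian priors was available in either case, even heuristically.

Several ingredients have known sources. The splitting of a nonlinear network into a linear network and a residual noise is developed non-rigorously in [15, 16, 17]. We use the Lindeberg principle [18] and Chatterjee's second-order Poincaré method [21]. Our interpolation draws on the adaptive interpolation method [19] and on the Hamilton–Jacobi approach [20]. Comparisons between a vector channel and scalar channels at its eigenvalues, of the kind used in Lemma 3.1, are studied in [22].

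### C. Notations and outline of the paper

For a matrix $M$, $M_j$ is the $j$-th row, $\|M\|$ is the operator norm and $\tau(M)=p^{-1}\operatorname{Tr}M$. For $x\in\mathbb R^p$ we put $|x|=\|x\|/\sqrt p$. The projection on a set $U$ of coordinates is $\Pi_U$, and $\odot$ is the entrywise product. Scalar functions act on symmetric matrices through their eigenvalues. The constants $C$ and $\theta\in(0,1)$ may change from line to line, and $o_P(1)$ denotes convergence to zero in probability.

Posterior averages are written $\langle\cdot\rangle$. Independent posterior samples, called replicas, carry indices $a\ge1$, and the signal carries the index $0$. The Nishimori identity says that they are all exchangeable given the data.

Section II states the results and Section III proves them. Appendix A contains the random matrix estimates, and Appendix B a concentration lemma.

## II. Main results

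### A. Mutual information

We study $i_p=p^{-2}I(J;x_0,\dots,x_N)$. The limit involves three objects.

1. For a scalar $\beta\sim P_0$, let $I_{\rm sc}(\gamma)=I(\beta;\sqrt\gamma\beta+G)$, and let ${\rm mmse}_{\rm sc}(\gamma)=2I_{\rm sc}'(\gamma)$ be the MMSE of this channel.

2. For $v\in[0,1]$, let
$$\Psi(v)=I(G';Y\,|\,G),\qquad Y\sim P\big(\cdot\mid\sqrt{1-v}\,G+\sqrt v\,G'\big).$$

3. Let $\mu$ be the unique compactly supported probability measure on $[0,\infty)$ such that
$$\mu=\text{law of }\ 1-\kappa+\kappa\lambda,\qquad\lambda\sim{\rm MP}\boxtimes\mu.\tag{2.1}$$
Here MP is the Marchenko–Pastur law of ratio one and $\boxtimes$ is free multiplicative convolution. See Lemma A.2.

The replica symmetric potential is

$$i_{\rm RS}(r,v)=c\,\Psi(v_1)+\frac12\int\ln(1+\kappa r_1v_2\lambda)\,d\mu(\lambda)-\frac{r_1v_1+r_2v_2}{2}+I_{\rm sc}\big((1-\kappa)r_1+r_2\big).$$

**Theorem 2.1 (Replica formula for learning the dynamics).** *In Cases 1 and 2, for every $c>0$,*

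$$\lim_{p\to\infty}i_p=\min_{r\in[0,\infty)^2}\ \max_{v\in[0,1]^2}\ i_{\rm RS}(r,v).\tag{2.2}$$

No smallness of the interactions and no uniqueness of the critical point is assumed.

**Remark 2.1.** The measure $\mu$ is the limiting spectral law of

$$\Sigma=(1-\kappa)\sum_{k\ge0}\kappa^kA^k(A^k)^\top.\tag{2.3}$$

By Proposition 3.2 with $L=1$, (2.2) is also the limit for a generalized linear model with $N$ independent covariates of law $\mathcal N(0,\Sigma)$, independent of the signal. So feedback, temporal correlation and the discreteness of the spins have no further effect at leading order.

*Special cases.* For $\kappa=0$, (2.2) is the formula of [5]. For a Gaussian prior, the function $\varphi_h$ of (3.1) is the limit of a log-determinant, by (3.8), and equals $\frac12\int\ln(1+h+r\lambda)\,d\mu$. The limit then becomes

$$\min_{r\ge0}\max_{v\in[0,1]}\Big\{c\,\Psi(v)-\frac{rv}2+\frac12\int\ln(1+r\lambda)\,d\mu(\lambda)\Big\}.\tag{2.4}$$

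### B. Minimum mean-square errors

Let $\gamma_*(c)$ be the largest value of $(1-\kappa)r_1+r_2$ among the minimizers in (2.2).

**Theorem 2.2 (MMSE on the interaction matrix).** *In Cases 1 and 2, assume $b\ne0$. For all $c>0$ outside a countable set, and for every $c$ at which the minimizer in (2.2) is unique,*

$$\lim_{p\to\infty}\frac1{p^2}\,\mathbb E\big\|J-\mathbb E[J\,|\,x_0,\dots,x_N]\big\|_F^2={\rm mmse}_{\rm sc}\big(\gamma_*(c)\big).$$

For a Gaussian prior the limit is $\int(1+r_*\lambda)^{-1}d\mu$, where $r_*$ is the largest minimizer in (2.4). If moreover $g(z)=\tanh(z/T)$, then $r_*/c\to2\Psi'(0)=b/T$ as $c\to\infty$. The error is then asymptotic to $\frac{T}{bc}\int\lambda^{-1}d\mu$, which is the optimal rate predicted in [13, eq. (49)].

We do not treat external fields or symmetric couplings, and we make no claim about efficient algorithms.

## III. Proofs

We allow side information $\sqrt hJ+Z$, with $h\ge0$ and $Z$ standard Gaussian, and write $i_p(h)$ for the resulting normalized mutual information. Put

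$$\begin{aligned}\varphi_h(r)&=\min_{r_2\ge0}\max_{v\in[0,1]}\Big\{\tfrac12\textstyle\int\ln(1+\kappa rv\lambda)\,d\mu-\tfrac12r_2v+I_{\rm sc}(h+\sigma^2r+r_2)\Big\},\\ i(c,h)&=\min_{r\ge0}\Big\{\varphi_h(r)+\max_{v\in[0,1]}\big[c\Psi(v)-\tfrac12rv\big]\Big\}.\end{aligned}\tag{3.1}$$

We prove that $i_p(h)\to i(c,h)$. Sections III-A and III-B establish this limit for an exogenous Gaussian design made of independent blocks of length $L$. Section III-C replaces the trajectory by that design, one block at a time. The coupling it needs is constructed in Section III-E.

We use the following facts on Gaussian channels [23]. Suppose that a vector $\beta$ is observed through some data and through $M^{1/2}\beta+Z$, where $M\succeq0$. Let $\mathcal C$ be the posterior covariance. Then

$$\nabla_M I=\tfrac12\mathbb E\,\mathcal C,\qquad \tfrac{d}{du}\mathbb E\,\mathcal C(M+uM')=-\mathbb E[\mathcal CM'\mathcal C].\tag{3.2}$$

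Two independent such channels are equivalent to one whose matrix is the sum.

In particular, the gradient in (3.2) is nonincreasing in the positive semidefinite order. For any $C^1$ function $H$ with this property, integration along the path $u\mapsto R\wedge u\preceq uI$ gives

$$H(R)-H(0)=\int_0^\infty\operatorname{Tr}\big[1_{R>u}\nabla H(R\wedge u)\big]du\ \ge\ \int_0^\infty\operatorname{Tr}\big[1_{R>u}\nabla H(uI)\big]du.\tag{3.3}$$

### A. Regression on independent Gaussian blocks

In this subsection $P$ is any kernel that is continuous in $z$ and satisfies (1.2). The integer $L$ is fixed, and $\beta\sim P_0^{\otimes p}$.

Let $(w_1,\dots,w_L)$ be centered jointly Gaussian vectors in $\mathbb R^p$, independent of $\beta$. Assume that the matrices $\Gamma_{ss'}=\mathbb Ew_sw_{s'}^\top$ have bounded norm and that $\tau(\Gamma_{ss'})\to\delta_{ss'}$. A *block* consists of these vectors and of conditionally independent responses $y_s\sim P(\cdot\,|\,\beta^\top w_s/\sqrt p)$. For an $L\times L$ matrix $R\succeq0$, put

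$$\mathcal M(R)=\sum_{s,s'}R_{ss'}\Gamma_{ss'}\succeq0,\qquad F(M)=\tfrac1pI\big(\beta;(hI+M)^{1/2}\beta+Z\big).$$

**Proposition 3.1.** *Let $p\mathcal I$ be the information on $\beta$ carried by $\sqrt h\beta+Z$ and $K$ independent blocks, where $K/p\to\alpha>0$. Let $\Psi^*(r)=\max_{v\in[0,1]}[\alpha\Psi(v)-rv/2]$. For some constant $C$ and every $r\ge0$,*

$$\min_{0\preceq R\preceq CI}\big\{F(\mathcal M(R))+\operatorname{Tr}\Psi^*(R)\big\}-o(1)\ \le\ \mathcal I\ \le\ F(\mathcal M(rI))+L\Psi^*(r)+o(1).$$

**Step 1: the information in correlated responses.** For $0\preceq V\preceq I$, let $\omega\sim\mathcal N(0,I-V)$ and $z-\omega\sim\mathcal N(0,V)$ be independent vectors in $\mathbb R^L$. Let $y_s\sim P(\cdot|z_s)$, and put $\Psi_L(V)=I(z;y|\omega)$. By (1.2), $\Psi_L$ is continuous.

**Lemma 3.1.** *We have $\operatorname{Tr}\Psi(V)\le\Psi_L(V)\le\sum_s\Psi(V_{ss})$. The function $\Psi$ is concave and nondecreasing, and $0\le\Psi(v)\le Cv$.*

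*Proof.* The upper bound is the subadditivity of the conditional entropy of $y$ given $\omega$. For the lower bound we may assume $V\succ0$. Then $\omega$ is equivalent to a Gaussian observation of $z\sim\mathcal N(0,I)$ with matrix $M=V^{-1}-I$, and

$$\Psi_L(V)=L\Psi(1)+I(z;\omega|y)-\tfrac12\ln\det(I+M).$$

The pairs $(z_s,y_s)$ are i.i.d. Hence the gradient of $M\mapsto I(z;\omega|y)$ at $uI$ is $I$ times the derivative of the same function for $L=1$. The lower bound now follows from (3.3).

Apply both bounds to a $2\times2$ matrix with eigenvalues $v,v'$ and equal diagonal entries. This gives concavity. Monotonicity follows from data processing, and $\Psi(v)\le Cv$ from (1.2). ∎

**Step 2: adding one block.** Let $\varepsilon$ be uniform on $[0,p^{-1/2}]$ and known to the observer. Let $pI_k(R)$ be the information carried by $k$ blocks and a Gaussian channel with matrix $(h+\varepsilon)I+\mathcal M(R)$. Then

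$$I_K(0)=\mathcal I+o(1),\qquad I_0(R)=F(\mathcal M(R))+o(1).$$

Define the random matrix $V_{ss'}=\tau(\Gamma_{ss'}\mathcal C)$. By (3.2), $\nabla I_k=\frac12\mathbb EV$. Integrating the second identity of (3.2) over $\varepsilon$ gives

$$\mathbb E\operatorname{Tr}\mathcal C^2\le p^{3/2}.\tag{3.4}$$

We claim that, uniformly in $k$ and $R$,

$$V\preceq I+o_P(1),\qquad p\,[I_{k+1}(R)-I_k(R)]=\mathbb E\,\Psi_L(V\wedge1)+o(1).\tag{3.5}$$

Take a new block and replicas $\beta^a$ from the old posterior. The fields $z^a_s=\beta^{a\top}w_s/\sqrt p$ are conditionally Gaussian, with covariances $Q^{ab}_{ss'}=\beta^{a\top}\Gamma_{ss'}\beta^b/p$. By the Nishimori identity, $Q^{aa}\to I$ in $L^2$. By (3.4), for $a\neq b$,

$$Q^{ab}_{ss'}=\langle\beta\rangle^\top\Gamma_{ss'}\langle\beta\rangle/p+o_P(1).$$

The main term forms the positive semidefinite matrix $\langle Q^{11}\rangle-V$. This proves the first claim and gives $Q^{ab}=I-V\wedge1+o_P(1)$.

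The increment in (3.5) equals $\mathbb E\ln[P(y|z^0)/\langle P(y|z^1)\rangle]$, where $P(y|z)=\prod_sP(y_s|z_s)$. Replace the bracket by an average over $n$ replicas. The two differ by $O(n^{-1/2})$ in $L^2$. Their logarithms are bounded in $L^2$, by (1.2) and Jensen's inequality. So the error vanishes uniformly as $n\to\infty$.

For fixed $n$, the result is the expectation of a continuous function of $(Q^{ab})$ with linear growth. The same approximation applies to $\Psi_L(V\wedge1)$, whose replicas have exactly the limiting covariances found above. This proves (3.5).

**Step 3: upper bound.** Put $R_k=r(1-k/K)I$. By (3.2) and (3.4), the second derivative of $I_k$ in the direction $I$ is $O(p^{1/2})$. With $V$ evaluated at $(k,R_{k+1})$, Lemma 3.1 and (3.5) give

$$I_{k+1}(R_{k+1})-I_k(R_k)\le\sum_s\mathbb E\Big[\frac1p\Psi(V_{ss}\wedge1)-\frac{r}{2K}V_{ss}\Big]+o\Big(\frac1p\Big)\le\frac LK\Psi^*(r)+o\Big(\frac1p\Big).$$

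Summing over $k<K$ proves the upper bound.

**Step 4: lower bound.** Fix $\eta>0$ and define

$$G_k(R)=\max_{0\preceq V\preceq I}\Big\{\frac{K-k}{p}\operatorname{Tr}\Psi(V)-\frac12\operatorname{Tr}RV-\eta\|V\|_F^2\Big\},\qquad W_k=\min_{R\succeq0}\{I_k(R)+G_k(R)\}.$$

By von Neumann's trace inequality, the maximizer may be taken to commute with $R$. So $G_k(R)$ is a sum over the eigenvalues of $R$, and eigenvalues above some constant $C$ contribute zero. Since $I_k$ is nondecreasing, the minimum is attained with $R\preceq CI$.

We have $W_K=I_K(0)$, and $W_0$ is at least the claimed lower bound minus $\eta L$. It therefore suffices to show that $W_{k+1}\ge W_k-o(1/p)$ uniformly in $k$.

Let $R\preceq CI$ attain $W_{k+1}$, and let $V^*$ attain $G_k(R)$. Both $I_k$ and $G_k$ change by $O(1/p)$ when $k$ increases by one. Hence $R$ attains $W_k$ up to $O(1/p)$. For a unit vector $u\in\mathbb R^L$ and $t>0$, this gives

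$$I_k(R+tuu^\top)-I_k(R)\ge G_k(R)-G_k(R+tuu^\top)-\frac Cp\ge\frac t2u^\top V^*u-\frac{t^2}{16\eta}-\frac Cp.\tag{3.6}$$

The second inequality uses the strong concavity of the objective defining $G_k$.

Let $\iota$ be the information density of an additional Gaussian channel with matrix $t\mathcal M(uu^\top)$, conditionally on the data $\mathcal D$ that defines $I_k(R)$. The left side of (3.6) is $\mathbb E\iota/p$. The Gaussian capacity bound and Lemma B.1 give

$$\tfrac t2\,u^\top Vu\ \ge\ \tfrac1p\mathbb E[\iota\,|\,\mathcal D]=\tfrac1p\mathbb E\iota+o_P(1).$$

Take $t$ small and let $u$ range over a finite net. We obtain $V\succeq V^*-o_P(1)$.

By (3.5) and Lemma 3.1, $I_{k+1}(R)-I_k(R)\ge p^{-1}\operatorname{Tr}\Psi(V^*)-o(1/p)$. Using $V^*$ as a candidate in $G_{k+1}$ gives $G_{k+1}(R)\ge G_k(R)-p^{-1}\operatorname{Tr}\Psi(V^*)$. Adding these two inequalities completes the proof of Proposition 3.1. ∎

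### B. The autoregressive Gaussian design

We return to Cases 1 and 2. Lemma A.1 provides a set $\mathcal E$ of matrices, invariant under orthogonal conjugation, on which $\|A\|\le3$ and $\|(bA)^k\|\le C\theta^k$. For $A\in\mathcal E$ and i.i.d. standard Gaussian vectors $\zeta_s$, let

$$w_s=\sigma\sum_{k\ge0}(bA)^k\zeta_{s-k},\qquad\text{so that}\quad\Gamma_{ss'}=(bA)^{s-s'}\Sigma\quad(s\ge s').\tag{3.7}$$

For $A\notin\mathcal E$ we put $w_s=\zeta_s$ and $\Sigma=I$.

**Proposition 3.2.** *Let $A$ be known and independent of $\beta$, and use the blocks (3.7) with $K/p\to c/L$. Then $\mathbb E_A\mathcal I\to i(c,h)$ for every $L$.*

*Proof.* By Lemma A.2, the hypotheses of Proposition 3.1 hold in probability. We show that, for fixed $r$ and $R$,

$$F(r\Sigma)=\varphi_h(r)+o_P(1),\qquad F(\mathcal M(R))\ge\tfrac1L\operatorname{Tr}\varphi_h(LR)-o_P(1).\tag{3.8}$$

These estimates are then locally uniform, by equicontinuity. We have $\mathcal M(rI)=Lr\Sigma$ and $L\Psi^*(r)=\max_v[c\Psi(v)-Lrv/2]$. So (3.8) makes both bounds of Proposition 3.1 match $i(c,h)$. As $\mathcal I$ is bounded, the proposition follows.

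*Reduction to Gaussian $A$.* By (3.2), $|F(M)-F(M')|\le\frac12\tau|M-M'|$. We may therefore truncate the series (3.7). Then $hI+\mathcal M(R)=\Phi^\top\Phi$, where $\Phi$ is a stack of finitely many polynomials in $A^\top$, and

$$pF=-\mathbb E\ln\int e^{-\mathcal H}\,dP_0^{\otimes p}(\beta'),\qquad\mathcal H=\tfrac12\|\Phi(\beta-\beta')\|^2+Z^\top\Phi(\beta-\beta').\tag{3.9}$$

A derivative of $\mathcal H$ in one entry of $A$ is a finite sum of products. Each factor is an entry of a monomial in $A,A^\top$, or a coordinate of such a monomial applied to $\beta$, $\beta'$ or a block of $Z$. For every fixed $A$, each of these vectors has i.i.d. centered sub-Gaussian entries under $\mathbb E\langle\cdot\rangle$, by the Nishimori identity.

Hence the first three derivatives of $F$ in each entry are at most $C(1+\|A\|)^C/p$ in absolute value. The Efron–Stein inequality gives $\operatorname{Var}F=O(1/p)$. Replacing the entries of $J$ one at a time by Gaussians changes $\mathbb EF$ by $O(p^2\cdot p^{-3/2}\cdot p^{-1})$. It remains to prove (3.8) in expectation for Gaussian $A$.

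*The first estimate.* Now $A$ has the law of $OAO^\top$, with $O$ Haar distributed. So $F$ may be replaced by $\bar F(M)=\mathbb E_OF(OMO^\top)$. This function is Lipschitz in the spectral law of $M$ for the Wasserstein distance $W_1$.

Let $\Lambda$ be an independent diagonal matrix with i.i.d. entries of law $\mu$. By (2.1) and Lemma A.2, the matrices $\Sigma$ and $\sigma^2I+\kappa A\Lambda A^\top$ have the same limiting spectral law. Both are orthogonally invariant, so

$$\mathbb EF(r\Sigma)=\mathbb EF\big(\sigma^2rI+\kappa rA\Lambda A^\top\big)+o(1).$$

The last expectation is the quantity $\mathcal I$ of Proposition 3.1 with $L=1$, $\Gamma=I$, $K=p$ and side information $h+\sigma^2r$. Its kernel is $y=(\lambda,\sqrt{\kappa r\lambda}\,z+G)$ with $\lambda\sim\mu$. For this kernel $\Psi(v)=\frac12\int\ln(1+\kappa rv\lambda)\,d\mu$. Both bounds of Proposition 3.1 then give $\varphi_h(r)$.

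*The second estimate.* The function $\bar F$ is a concave symmetric function of the eigenvalues of $M$, so its partial derivatives are ordered oppositely to them. Thus $2p\nabla\bar F(M)=f(M)$ for some nonincreasing $f$ with values in $[0,1]$, which may depend on $M$.

Let $H(R)=\mathbb E\bar F(\mathcal M(R))$. For $u>0$, the entries of $\nabla H(uI)$ are $\frac12\mathbb E\tau(\Gamma_{ss'}f(uL\Sigma))$. The off-diagonal entries vanish in the limit, by Lemma A.2. Each diagonal entry equals $L^{-1}\frac{d}{du}\mathbb EF(uL\Sigma)$. Inequality (3.3) and the first estimate give the result. ∎

### C. Proof of Theorem 2.1: replacing the trajectory

From now on, the constants $C$ and $\theta$ do not depend on $L$. Take $L$ large. In Case 2, take it to be a multiple of the integer $k_2$ of Lemma 3.2 below. Set

$$\ell=\lceil\sqrt L\rceil,\qquad\delta=L^{-10},\qquad n=\lceil e^{L^2}\rceil,\qquad S=\{1,\dots,\lceil\delta p\rceil\}.$$

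Let $A'$ be $A$ with its rows in $S$ independently resampled, and let $\mathcal F_t$ be generated by $A',x_0,\dots,x_t$. By (1.3), the rows $A_j$, $j\in S$, are independent given $\mathcal F_t$. Knowing $A'$ does not change their posteriors.

Let $B^0$ consist of the rows of $A$ in $S$. We call a family of $|S|\times p$ matrices $B^0,\dots,B^n$ *admissible at time $t$* if:

- given $\mathcal F_t$, the tuples $(B^0_j,\dots,B^n_j)$, $j\in S$, are independent;
- given $\mathcal F_t$, each $B_j^a$ has the law of $A_j$;
- given $A$ and $\mathcal F_t$, the family is independent of the future trajectory.

Admissibility has the following consequence.

**(A)** For every fixed map $a:S\to\{0,\dots,n\}$, the rows $\sqrt p\,B_j^{a(j)}$, $j\in S$, have i.i.d. entries of law $P_0$ and are jointly independent of $A'$.

Let $w'$ be the process (3.7) built from $A'$ with fresh noise. For an independent uniform index $j\in S$ and $0\le s<L$, define

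$$z_s^a=B_j^ax_{t+s},\quad y_s=x_{t+s+1,j},\qquad\tilde z_s^a=B^a_jw'_s,\quad\tilde y_s\sim P(\cdot\,|\,\tilde z_s^0).$$

**Proposition 3.3 (Gaussian approximation of a block).** *Let $p$ be large enough in terms of $L$. For every multiple $t\le N$ of $L$ and every admissible family, the arrays $(z,y)$ and $(\tilde z,\tilde y)$ can be coupled so that, with probability at least $1-C/L$,*

$$|z_s^a-\tilde z^a_s|+|y_s-\tilde y_s|\le CL^{-3}\qquad\text{for all }0\le a\le n,\ \ \ell\le s<L.$$

Assume this for now, and let $K=\lfloor N/L\rfloor$. For each $j\in S$ separately, generate Gaussian blocks with signal $J_j$ and covariates distributed as $w'$. Let $H_k$ be the information on $J_j$, given $A'$, carried by its side information, by $x_0,\dots,x_{kL}$, and by $K-k$ Gaussian blocks. By symmetry, $H_k$ does not depend on $j\in S$. Proposition 3.2 gives $H_0/p\to i(c,h)$.

Fix $k<K$ and put $t=kL$. Let $\langle\cdot\rangle$ be the posterior given the data common to $H_k$ and $H_{k+1}$. Its replicas form an admissible family. Put

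$$\mathcal Z_u=\Big\langle\prod_{u\le s<L}P(y_s|z^1_s)\Big\rangle,\qquad\iota_u=\sum_{u\le s<L}\ln P(y_s|z_s^0)-\ln\mathcal Z_u,$$

and define $\tilde\iota_u$ in the same way from $(\tilde z,\tilde y)$. The chain rule and (1.3) give $H_{k+1}-H_k=\mathbb E\iota_0-\mathbb E\tilde\iota_0$.

*Moment bounds.* Let $\nu$ be the Cauchy density in Case 1 and the uniform law in Case 2. Then $\mathbb E\ln^2P(y_s|z_s^0)\le C$ and $\mathbb E\ln^2\nu(y_s)\le C$. To check the latter in Case 1, note that $y_s$ is Gaussian with bounded variance given $A\in\mathcal E$. The complementary event has probability $O(p^{-10})$, and $\ln(1+|y_s|)$ has $L^4$ norm $O(p)$.

Apply the Nishimori identity to the posterior that includes the new block, and integrate out the responses in reverse order. This gives

$$\mathbb E\Big[\frac{\mathcal Z_u}{\mathcal Z_0}\prod_{s<u}\nu(y_s)\Big]=\mathbb E\prod_{s<u}\frac{\nu(y_s)}{P(y_s|z_s^0)}=1.$$

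Moreover $\mathcal Z_0\le C^u\mathcal Z_u\le C^L$. The case $u=\ell$ and Jensen's inequality give $|\mathbb E\iota_0-\mathbb E\iota_\ell|\le C\ell$. The case $u=L$ and Markov's inequality show that $\ln\mathcal Z_0$, $\ln\mathcal Z_\ell$ and $\iota_\ell$ have $L^2$ norms at most $CL$. The same bounds hold for the Gaussian block.

In particular, one block carries information at most $CL$ on a row. So the last $N-KL$ steps are negligible, and (1.3) gives $H_K/p=i_p(h)+o(1)$.

*Comparison.* The average over $n$ replicas approximates $\mathcal Z_\ell$ with mean-square error at most $C^L/n$. Also $\mathcal Z_\ell\ge e^{-L^{3/2}}$ with probability at least $1-C/L$. Hence, with probability at least $1-C/L$, passing to this average changes $\iota_\ell$ by at most $1$. The same holds for $\tilde\iota_\ell$.

By a Gaussian union bound, all $|\tilde z^a_s|$ and $|\tilde y_s|$ are at most $CL$ with probability at least $1-C/L$. On this range $\ln P$ is $CL$-Lipschitz. Under the coupling of Proposition 3.3, the two log-likelihoods of each replica then differ by at most $C/L$.

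Thus $\iota_\ell$ and $\tilde\iota_\ell$ can be coupled to differ by at most $3$ with probability at least $1-C/L$. The Cauchy–Schwarz inequality gives $|H_{k+1}-H_k|\le C\sqrt L$. Summing over $k$,

$$\limsup_{p\to\infty}|i_p(h)-i(c,h)|\le C/\sqrt L.$$

Letting $L\to\infty$ proves that $i_p(h)\to i(c,h)$. Theorem 2.1 is the case $h=0$. ∎

### D. Proof of Theorem 2.2: the MMSE

Since $\Psi(v)\le Cv$ and $I_{\rm sc}$ is strictly increasing, the minimizers in (3.1) satisfy $r\le Cc$ and $r_2\le\kappa r$. The envelope theorem therefore gives

$$e(c):=2\,\partial_h^+i(c,0)={\rm mmse}_{\rm sc}(\gamma_*(c)).$$

Let $M_t(h)$ be the normalized MMSE at time $t$ with side information $h$. By (3.2) and concavity in $h$, for any $c'>0$,

$$\liminf_pM_N(0)\ge e(c),\qquad\limsup_pM_{\lfloor c'p\rfloor}(h)\le e(c')\quad(h>0).\tag{3.10}$$

It remains to show that weak side information barely lowers the error.

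Fix $j\in S$ and let $Y_j=\sqrt hJ_j+Z_j$. For multiples $t$ of $L$, put $\Delta_t=I(Y_j;x_{t+1},\dots,x_{t+L}\,|\,\mathcal F_t)$. The chain rule gives $\sum_t\Delta_t\le I(Y_j;J_j)\le ph/2$.

In each row of $S$, sample $B^1_j$ from the posterior of $A_j$ given $(\mathcal F_t,Y_j)$. Sample $B^2_j,\dots,B_j^n$ from the posterior given $\mathcal F_t$ alone. This family is admissible. Given $\mathcal F_t$, the rows $B_j^1$ and $B_j^2$ have the same law, and $B_j^2$ is independent of the future.

Put $\bar g(z)=\mathbb E[\operatorname{sign}Y\,|\,z]$. By Pinsker's inequality, the values of $\mathbb E[\operatorname{sign}(y_\ell)\bar g(z_\ell^a)]$ for $a=1$ and $a=2$ differ by at most $C\sqrt{\Delta_t}$. Proposition 3.3 then gives

$$\mathbb E\,\bar g(\tilde z^0_\ell)\bar g(\tilde z^1_\ell)-\mathbb E\,\bar g(\tilde z_\ell^0)\bar g(\tilde z_\ell^2)\le C\sqrt{\Delta_t}+C/L.$$

Consider the two posterior means of the function $w\mapsto\bar g(A_jw)$, with and without $Y_j$. The left side above is the expected squared distance between them in $L^2(\mathcal N(0,\Sigma'))$, where $\Sigma'$ is the covariance of $w'_\ell$.

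Project onto linear functions of $w$. The projection of $\bar g(A_jw)$ is $\mathbb E_w[\bar g'(A_jw)]\,A_jw$. Since $A_j\Sigma'A_j^\top\to1$ in probability, the bounded coefficient tends to $\bar b=\mathbb E\bar g'(G)$. In both cases $\bar b\ne0$, because $b\neq0$. Using $\Sigma'\succeq\sigma^2I$, we get

$$\bar b^2\sigma^2\,[M_t(0)-M_t(h)]\le C\sqrt{\Delta_t}+C/L+o(1).$$

Average over the multiples $t$ of $L$ in $[c'p,N]$, where $c'<c$. Since $M_t$ is nonincreasing in $t$, (3.10) gives

$$\limsup_pM_N(0)\le e(c')+C\sqrt{Lh/(c-c')}+C/L.$$

Let $h\to0$ and then $L\to\infty$. All limit points of $M_N(0)$ lie in $[e(c),e(c')]$. So $e$ is nonincreasing, and $M_N(0)\to e(c)$ wherever $e$ is left-continuous. This excludes only countably many $c$. If the minimizer at $c$ is unique, the minimizers at $c'$ converge to it as $c'\to c$, so $e$ is continuous at $c$. ∎

### E. Proof of Proposition 3.3: the dynamics

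The state $x_t$ and the replicas depend on $A$, so we need estimates that hold for a fixed matrix and for *every* initial state. Steps 1–4 treat Case 2, restarted from any $x_0\in\{\pm1\}^p\cup\{0\}$ and run over a fixed horizon $L$. We assume that $A\in\mathcal E$ and that the conclusions of Lemmas A.3 and A.4 hold. This event has probability $1-o(1)$.

We use a smoothing parameter $\varepsilon$. Constants $C_*$ may depend on $L$ and $\varepsilon$. The symbol $o_*(1)$ denotes an error that vanishes, uniformly in $x_0$, when $p\to\infty$ and then $\varepsilon\to0$. For quantities indexed by $j$, errors are measured in mean square over $j$.

**Step 1: smoothing.** With i.i.d. standard normal variables $\xi_{s,j}$, write

$$x_{s+1,j}=f\big((Ax_s)_j,\xi_{s+1,j}\big),\qquad f(z,\xi)=\operatorname{sign}\big(g(z)-\operatorname{erf}(\xi/\sqrt2)\big).$$

Replace the sign by a smooth, odd, nondecreasing function that agrees with it outside $(-\varepsilon,\varepsilon)$. This defines $f_\varepsilon$ and a trajectory $\hat x_s$ with the same noise and initial state. The function $g_\varepsilon=\mathbb Ef_\varepsilon(\cdot,G)$ satisfies $|g_\varepsilon-g|\le2\varepsilon$ and $|g'_\varepsilon-g'|\le|g'|1_{|g|>1-\varepsilon}\le C\sqrt\varepsilon$.

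Given the past, the coordinates of $x_{s+1}$ and $\hat x_{s+1}$ disagree independently, with probabilities at most $C|(Ax_s-A\hat x_s)_j|+\varepsilon$. By Hoeffding's inequality, $|x_{s+1}-\hat x_{s+1}|^2\le C|x_s-\hat x_s|+C\varepsilon$ outside an exponentially unlikely event. Hence

$$\max_{s\le L}|x_s-\hat x_s|=o_*(1)\quad\text{with probability at least }1-Le^{-2\varepsilon^2p}.\tag{3.11}$$

**Step 2: a central limit theorem.** Let $\xi'=U\xi+\sqrt{1-U^2}\,\xi''$, where $\xi''$ is an independent copy of $\xi$ and $U$ is uniform on $[0,1]$. The Gaussian covariance identity reads

$$\operatorname{Cov}(X,H)=\mathbb E[\nabla X(\xi)\cdot\nabla H(\xi')].\tag{3.12}$$

Apply it to $\phi(X_1,\dots,X_k)$. For fixed $U$, bound the variance of $\nabla X_i(\xi)\cdot\nabla H(\xi')$ by the Gaussian Poincaré inequality. This yields

$$\begin{gathered}\Big|\operatorname{Cov}(\phi(X),H)-\sum_i\mathbb E[\partial_i\phi(X)]\operatorname{Cov}(X_i,H)\Big|\le\sum_i\|\partial_i\phi\|_\infty\,\vartheta(X_i,H),\\ \vartheta(X,H)^2=2\,\mathbb E\|\nabla^2X(\xi)\nabla H(\xi')\|^2+2\,\mathbb E\|\nabla^2H(\xi')\nabla X(\xi)\|^2.\end{gathered}\tag{3.13}$$

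Let $D_s$ and $E_s$ be the diagonal matrices of the derivatives $\partial_zf_\varepsilon$ and $\partial_\xi f_\varepsilon$ at step $s$. The Jacobian of $\hat x_s$ in $\xi_r$ is

$$\Theta_{s,r}=D_sA\cdots D_{r+1}A\,E_r.$$

Let $H=v^\top\hat x_s$, and put $v_r^\top=v^\top D_sA\cdots D_{r+1}A$, with $v_s=v$. Differentiating the recursion twice gives, for any direction $u=(u_1,\dots,u_L)$,

$$\|\nabla^2H\,u\|\le C_*\sum_{r\le s}\Big(\|v_r\odot u_r\|+\sum_{r'<r}\|v_r\odot A\Theta_{r-1,r'}u_{r'}\|\Big).\tag{3.14}$$

In particular $\|\nabla^2H\|\le C_*\sum_r\|v_r\|_\infty$.

If $v^\top$ is row $j$ of $A$ or of $B^a$, then $v_r^\top$ is row $j$ of a word covered by Lemma A.4. That lemma is uniform in the diagonal factors, so $\|\nabla^2H\|=o(1)$ in mean square over $j$, for every $\xi$.

Let $X$ be the centered version of the vector $((B^a_j\hat x_s)_{a,s},(\xi_{s,j})_s)$. Take $\phi(X)=e^{i\lambda\cdot X}$ and $H=X_l$ in (3.13). The characteristic function of $X$ then solves the Gaussian differential equation up to $o(1)$. Hence, for all but $o(p)$ indices $j$, the law of $X$ is at Lévy–Prokhorov distance $o(1)$ from the Gaussian law with the same covariance. By Lemma A.4 again,

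$$\operatorname{Cov}(B^a_j\hat x_s,\xi_{r,j})=\mathbb E(B^a\Theta_{s,r})_{jj}=o(1).$$

So the fields at site $j$ are asymptotically independent of the noise at site $j$.

The same theorem holds for the fields $(A\hat x_s)_j$, $j\le p$. It also holds jointly for two copies $\hat x,\hat x'$ that share their noise up to some time and are driven independently afterwards. By (3.12), $\operatorname{Cov}(A\hat x_s,A\hat x'_s)$ is a sum of expectations of words of type $(k,k)$. Lemma A.4 gives

$$\operatorname{Cov}\big((A\hat x_s)_j,(A\hat x_s')_j\big)=\tau\big(\operatorname{Cov}(\hat x_s,\hat x_s')\big)+o(1)=\tfrac1p\mathbb E[\hat x_s\cdot\hat x'_s]-|\mathbb E\hat x_s|^2+o(1).$$

For $m\in[-1,1]^p$, define the mean-field map of [12],

$$\mathcal T(m)_j=\mathbb E\,g\big((Am)_j+\sqrt{1-|m|^2}\,G\big),\qquad m_s=\mathcal T^s(x_0).\tag{3.15}$$

It is Lipschitz because $g'$ and $g''$ are bounded, and $\mathcal T(0)=0$. We have $\mathbb E\hat x_{s+1,j}=\mathbb Eg_\varepsilon((A\hat x_s)_j)$, and $\mathbb E|\hat x_s|^2=1+o_*(1)$ for $s\ge1$. By induction and (3.11), both $\mathbb E\hat x_s$ and $\mathbb Ex_s$ equal $m_s+o_*(1)$.

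**Step 3: the trajectory is never trapped.**

**Lemma 3.2.** *There are constants $k_2$, $C$ and $\theta<1$ such that, with probability $1-o(1)$, the trajectory (1.1) satisfies $|\mathcal T^s(x_t)|\le C\theta^s$ for all $s\ge0$ and all multiples $t\le N$ of $k_2$.*

*Proof.* We first show that $\mathcal T$ contracts near $0$. Since $g$ is odd, $\mathcal T(m)=DAm$ for a bounded diagonal matrix $D$ with

$$|D_{jj}-b|\le C\big(|(Am)_j|+|m|\big).$$

Fix $k$ and $\eta$, and let $|m|\le\eta_0\le\eta$. Let $U$ be the set of $j$ such that $|(A\mathcal T^i(m))_j|>\eta$ for some $i<k$. It has at most $C_k\eta_0^2p/\eta^2$ elements. So $\mathcal T^k(m)$ is obtained from $m$ by $k$ factors of the form $(bI+\Pi_U\Delta_i+O_k(\eta))A$, with $\Delta_i$ diagonal and bounded.

Expand this product.

- The terms containing a factor $O_k(\eta)$ have total norm at most $C_k\eta$.
- The other terms with at most one $\Delta_i$ have total norm at most $Ck\theta^k$.
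- Each remaining term contains a factor $\Pi_UA^l\Pi_U$ with $l\ge1$. By Lemma A.3, their total norm is at most $C_k\eta$ when $\eta_0$ is small.

Choose $k$, then $\eta$, then $\eta_0$, so that $|\mathcal T^k(m)|\le|m|/2$ whenever $|m|\le\eta_0$.

Let $\omega=\mathbb Eg(G)^2<1$, and choose $k_1$ with $\omega^{k_1}\le\eta_0^2/8$. Call a state $x$ *good* if $|\mathcal T^{k_1}(x)|\le\eta_0$. By the contraction just proved, good states satisfy $|\mathcal T^s(x)|\le C\theta^s$ for all $s$.

Start two copies from a good state, sharing their noise up to time $k_2$ only. Put $q_s=\mathbb E[x_s\cdot x'_s]/p$, so that $q_{k_2}=1$. By Step 2, their two fields at site $j$ are approximately Gaussian, with mean $(Am_s)_j$, variance $1-|m_s|^2$ and covariance $q_s-|m_s|^2$. For standard normals $G_1,G_2$ with correlation $q$, the Hermite expansion gives $|\mathbb Eg(G_1)g(G_2)|\le\omega|q|$. Therefore

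$$q_{s+1}\le\omega q_s+C|m_s|+o_*(1)\qquad(s\ge k_2).$$

For a large constant $k_2$, this gives $q_{k_2+k_1}\le\eta_0^2/4+o_*(1)$. On the other hand, Step 2 applied from the initial state $x_{k_2}$ gives

$$q_{k_2+k_1}=\mathbb E\big|\mathbb E[x_{k_2+k_1}\,|\,x_{k_2}]\big|^2=\mathbb E|\mathcal T^{k_1}(x_{k_2})|^2+o_*(1).$$

The variable $|\mathcal T^{k_1}(\hat x_{k_2})|$ is a $C_*p^{-1/2}$-Lipschitz function of $\xi$. Fix $\varepsilon$ small. By Gaussian concentration and (3.11), $x_{k_2}$ is good except with exponentially small probability.

The uniform initial state of (1.1) is obtained by one step from the state $0$, for which all $m_s$ vanish. The same argument, with $1$ in place of $k_2$, shows that it is good with high probability. A union bound over the multiples of $k_2$ finishes the proof. ∎

**Step 4: linearization.** Assume that $x_0\in\{\pm1\}^p$ and $|m_s|\le C\theta^s$. Define $d_s=\mathbb ED_s$ and the residuals $\rho_s=\hat x_s-d_sA\hat x_{s-1}$. We claim that the covariance matrix of $(\rho_1,\dots,\rho_L)$ differs from its diagonal $\Lambda$ by $o(\sqrt p)$ in Frobenius norm.

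Fix $j$ and $s'\le s$. Let $H=v^\top\hat x_{s'}$, where $v$ is a unit vector whose $j$-th coordinate vanishes if $s'=s$. Then $\operatorname{Cov}(\xi_{s,j},H)=0$. Apply (3.13) with $\phi=f_\varepsilon$, $X_1=(A\hat x_{s-1})_j$ and $X_2=\xi_{s,j}$:

$$|\operatorname{Cov}(\rho_{s,j},H)|\le C_*\big(\vartheta(X_1,H)+\vartheta(X_2,H)\big).$$

Here $\vartheta(X_2,H)=0$, because $H$ does not depend on $\xi_{s,j}$. The Hessian of $X_1$ is small by Step 2. It remains to bound $\nabla^2H(\xi')u$ for $u=\nabla X_1(\xi)$.

In (3.14), the vectors that multiply $v_r$ are the $j$-th rows of

$$A\Theta_{s-1,r}(\xi)\qquad\text{and}\qquad A\Theta_{s-1,r'}(\xi)\,\Theta_{r-1,r'}(\xi')^\top A^\top.$$

The first is zero or a word of type $(s-r,0)$ times a diagonal matrix. The second is a word of type $(s-r',r-r')$. By Lemma A.4, these rows are small in sup norm, except for the $j$-th entry of the second when $r=s$. In that case $v_r=v$ vanishes at $j$.

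Hence $\sup_v|\operatorname{Cov}(\rho_{s,j},H)|=o(1)$ in mean square over $j$. Thus $\operatorname{Cov}(\rho_s,\hat x_{s'})$ has Frobenius norm $o(\sqrt p)$, after removal of its diagonal when $s'=s$. The claim follows from the definition of $\rho_{s'}$.

Step 2 and (3.13) also give

$$(d_s)_{jj}=\mathbb Eg'\big((Am_{s-1})_j+\sqrt{1-|m_{s-1}|^2}\,G\big)+o_*(1),\qquad\Lambda_{s,j}=1-m_{s,j}^2-(d_s)_{jj}^2(1-|m_{s-1}|^2)+o_*(1).$$

Therefore $(d_s)_{jj}-b$ and $\Lambda_{s,j}^{1/2}-\sigma$ have root mean square at most $C\theta^s+o_*(1)$.

Let $\bar x$ be a Gaussian process with the mean and covariance of $\hat x$. Realize its centered residuals as $\bar\rho=\operatorname{Cov}(\rho)^{1/2}\zeta$, and build $w$ in (3.7) from the same $\zeta$, extended to times $s\le0$. The Powers–Størmer inequality $\|M^{1/2}-\Lambda^{1/2}\|_F^2\le\operatorname{Tr}|M-\Lambda|$ gives $\mathbb E\|\bar\rho-\Lambda^{1/2}\zeta\|^2=o(p)$.

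The difference $e_s=\bar x_s-\mathbb E\bar x_s-w_s$ satisfies $e_0=-w_0$ and

$$e_s=bAe_{s-1}+(d_s-bI)A(\bar x_{s-1}-\mathbb E\bar x_{s-1})+(\bar\rho_s-\sigma\zeta_s).$$

The last two terms have root mean square at most $C\theta^s+o_*(1)$. Since $\|(bA)^k\|\le C\theta^k$, we conclude that

$$\mathbb E|\bar x_s-w_s|^2\le C\theta^s+o_*(1).\tag{3.16}$$

**Step 5: the coupling.** Condition on $A$, $\mathcal F_t$ and the admissible family, and restart the dynamics at $x_t$. In Case 2, Lemma 3.2 shows that (3.16) applies with probability $1-o(1)$.

In Case 1, take $f(z,\xi)=bz+\sigma\xi$ and $\hat x=x$. The central limit theorem and the asymptotic independence of Step 2 hold unchanged. Realize $\bar x$ with the noise $\zeta$. Then $\bar x_s-w_s=(bA)^s(x_t-w_0)$, and $\mathbb E[|x_t|^2\,|\,A]\le C$ on $\mathcal E$. So (3.16) holds after averaging over $x_t$.

By (A), each matrix with rows $B_j^{a(j)}$ has norm at most $C$ with probability at least $1-e^{-2p}$. There are $(n+1)^{|S|}\le e^p$ such matrices. Hence, with probability $1-o(1)$,

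$$\frac1{|S|}\sum_{j\in S}\max_{a\le n}(B_j^au)^2\le\frac C\delta|u|^2\qquad\text{for all }u\in\mathbb R^p.\tag{3.17}$$

We pass from $z$ to $\tilde z$ in four moves. Each changes all the fields with $s\geq\ell$ by at most $L^{-3}$, except with probability $C/L$.

1. *From $x$ to $\hat x$.* Use (3.11) and (3.17), with $\varepsilon$ small in terms of $L$.

2. *From $\hat x$ to $\bar x$.* By Step 2 and Strassen's theorem, couple $(B^a_j\hat x_s,\xi_{s,j})_{a,s}$ with $(B^a_j\bar x_s,\bar\xi_s)_{a,s}$ at distance $o_P(1)$. Here $\bar\xi$ is standard Gaussian and independent of $\zeta$.

3. *From $\bar x$ to $w$.* By (3.16), (3.17) and Markov's inequality, the failure probability is at most $CL^6\theta^\ell/\delta+o_*(1)$.

4. *From $w$ to $w'$, with the same $\zeta$.* We have $A^k-A'^k=\sum_{l<k}A'^l\Pi_S(A-A')A^{k-1-l}$. So $B_j^a(w_s-w'_s)$ is conditionally a centered Gaussian with standard deviation at most $C\sum_l\|B_j^a(bA')^l\Pi_S\|$. By (A), given $A'\in\mathcal E$, the square of the $l$-th norm has mean at most $C\theta^{2l}\delta$ and variance $O(1/p)$. The norm is also at most $C\theta^l\|B^a_j\|$. Thus all these standard deviations are at most $C\sqrt\delta$ with probability $1-o(1)$. The failure probability is at most $2(n+1)Le^{-L^4/C}+o(1)$.

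Finally, set $\tilde y_s=f(\tilde z_s^0,\bar\xi_{s+1})$. In Case 1 this gives $|y_s-\tilde y_s|\le CL^{-3}$. In Case 2, a disagreement requires the uniform variable $\operatorname{erf}(\bar\xi_{s+1}/\sqrt2)$ to lie within $CL^{-3}$ of $g(\tilde z_s^0)$. This happens for some $s$ with probability at most $CL^{-2}$. ∎

## Appendix A. Random matrix estimates

We use the standard sub-Gaussian norm, Hoeffding and Hanson–Wright bounds [28]. Choose $k_0$ with $|b|^{k_0}(k_0+2)\le1/2$, and let

$$\mathcal E=\{A:\ \|A\|\le3,\ \|A^{k_0}\|\le k_0+2\}.$$

**Lemma A.1.** *On $\mathcal E$ we have $\|(bA)^k\|\le C\theta^k$ for all $k$. Moreover $\mathbb P(A\notin\mathcal E)=O(p^{-10})$.*

*Proof.* The first claim follows from submultiplicativity. Let $X=\|A^k\|$. Bai and Yin [24] proved that $\limsup X\le k+1$ almost surely. By uniform integrability, $\mathbb EX\le k+1+o(1)$.

Write $X=u^\top A^kv$ with unit vectors $u,v$. Resample $A_{ij}$, changing it by $t_{ij}$, and call the new norm $X^{ij}$. Then

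$$(X-X^{ij})_+\le C|t_{ij}|(1+|t_{ij}|+\|A\|)^k\sum_{l,l'<k}|(u^\top A^l)_i|\,|(A^{l'}v)_j|.$$

So $V_+=\sum_{ij}\mathbb E[(X-X^{ij})_+^2\,|\,A]$ has all $L^q$ norms $O(p^{-1/2})$. The moment inequality $\|(X-\mathbb EX)_+\|_q\le C_q\|V_+\|_{q/2}^{1/2}$ of [25], with $q$ large and $k\in\{1,k_0\}$, gives the second claim. ∎

**Lemma A.2.** *Equation (2.1) has a unique compactly supported solution $\mu$, which has mean $1$. In probability, the spectral law of $\Sigma$ tends to $\mu$. For $s\ne s'$, $\tau(\Gamma_{ss'}f(\Sigma))\to0$ in probability, uniformly over nonincreasing $f$ with values in $[0,1]$.*

*Proof.* The matrix $A$ converges in $*$-moments to a circular element $a$. The trace of a word in $a,a^*$ counts the noncrossing pairings that match each $a$ with an $a^*$ [26]. Read $a$ as an up step and $a^*$ as a down step. Matched letters then cross the same level.

It follows that $(a^ka^{*k})_k$ has the joint law of $(a_1\cdots a_ka_k^*\cdots a_1^*)_k$, where the $a_i$ are free circular elements. The series (2.3) converges uniformly on $\mathcal E$. So its limit has the law of $\sigma^2+\kappa a_1Xa_1^*$, where $X$ is a copy of that limit, free from $a_1$. This is (2.1), and taking traces shows that the mean is $1$.

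The right side of (2.1) is a $\kappa$-contraction in $W_1$, because $\tau|a(X-X')a^*|\le\tau|X-X'|$ when $a$ is free from $(X,X')$. This gives uniqueness.

Words with unequal numbers of $a$ and $a^*$ have trace zero. Hence the last claim holds for each fixed polynomial $f$, and so for each fixed continuous $f$. The measure ${\rm MP}\boxtimes\mu$ has a density on $(0,\infty)$ by [27]. It has no atom at $0$, since $aXa^*\ge\sigma^2aa^*$. So $\mu$ has no atoms, and the claim extends uniformly to indicators of intervals starting at $0$. Every $f$ in the statement is a mixture of these. ∎

**Lemma A.3.** *For all $k$ and $\eta>0$ there is $\eta'>0$ such that, with probability $1-o(1)$, $\|\Pi_UA^l\Pi_U\|\le\eta$ for all $1\le l\le k$ and all $|U|\le\eta'p$.*

*Proof.* Let $A_\circ=(I-\Pi_U)A$, which is independent of $\Pi_UA$. By telescoping, it suffices to bound $\|\Pi_UAA_\circ^i\Pi_U\|$ for $0\le i<k$. Condition on $A_\circ$ with $\|A_\circ\|\le3$. A net argument shows that this norm exceeds $t$ with probability at most $2\cdot81^{|U|}e^{-t^2p/C}$. For small $\eta'$, this bound survives a union over $U$. ∎

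A *word of type $(k,l)$*, with $k\ge1$ and $0\le l\le k$, is a product of $k$ factors $A$ followed by $l$ factors $A^\top$, with a diagonal matrix of norm at most $C_0$ between consecutive factors. If $l=k$, write $W=AW_0A^\top$ and set $c_W=\tau(W_0)$. Otherwise set $c_W=0$.

**Lemma A.4 (Uniform delocalization).** *Fix $k$, $l$ and $C_0$. With probability $1-o(1)$, all words of type $(k,l)$ satisfy*

$$\sum_j\|(W-c_WI)_j\|_\infty^2\le Cp^{2/3}.$$

*For $l=0$, the same holds with the sum over $j\in S$ when the first factor is replaced by a member of an admissible family.*

*Proof.* Split the rows into groups $U$ of size between $p^{1/3}$ and $2p^{1/3}$. It suffices to bound the sum over each group by $C$. Write $\Pi=\Pi_U$, and condition on $A_\circ=(I-\Pi)A$ with $\|A_\circ\|\le3$.

Let $M$ range over all products of at most $4k$ factors, each equal to $A_\circ$, to $A_\circ^\top$, or to a diagonal matrix of norm at most $C_0$. We claim that, with probability at least $1-e^{-p}$, for all such $M$,

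$$\sum_{j\in U}\|A_jM\|_\infty^2\le C,\qquad\|\Pi AM\Pi\|_F\le C,\qquad\|\Pi AMA^\top\Pi-\tau(M)\Pi\|_F\le C.\tag{A.1}$$

Each expression is convex in each diagonal factor. So only the $e^{O(p)}$ choices with entries $\pm C_0$ matter. By duality and a net, each of the three norms is at most twice the maximum of $e^{O(p)}$ centered linear or quadratic forms in the entries of $\Pi A$. By the Hoeffding and Hanson–Wright inequalities, each form exceeds $t\ge1$ with probability at most $2e^{-tp/C}$. A union bound proves (A.1).

We now argue by induction on $k$. Let $W_\circ$ be $W$ with $A$ replaced by $A_\circ$ in every factor except the first. By telescoping, $\Pi(W-W_\circ)$ is a sum of terms $\Pi AM\Pi$ or $\Pi AMA^\top\Pi$, each followed by a bounded matrix. Terms of the first kind are $O(1)$ in Frobenius norm. In terms of the second kind, the prefix is $\tau(M)\Pi+O(1)$.

Restoring $A$ in $M$ is a bounded perturbation of rank $O(|U|)$, so it changes $\tau(M)$ by $O(|U|/p)$. There are two possibilities.

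- The factor $A^\top$ is the last one of a word of type $(k,k)$. The term is then $c_W\Pi+O(1)$.
- Otherwise, $M$ becomes a word of type $(k-1,l')$ with $l'<k-1$, between two diagonal matrices. By induction $|\tau(M)|\le Cp^{-1/6}$, so $\|\tau(M)\Pi\|_F\le C$.

Thus $\|\Pi(W-W_\circ-c_WI)\|_F\le C$. The first bound of (A.1) controls $W_\circ$, which proves the estimate.

For an admissible family, split $S$ into groups. By (A), the rows of $B^a$ in $U$ have the law of those of $A$ and are independent of $A_\circ$. For $l=0$ only the first two bounds of (A.1) are used, so the same proof applies. ∎

## Appendix B. Concentration of the free energy

**Lemma B.1.** *In Step 4 of Section III-A, $\mathbb E|\iota-\mathbb E\iota|=o(p)$, uniformly over $k\le K$, $R\preceq CI$, bounded $t$ and unit $u$.*

*Proof.* The conditional mean of $\iota$ given $\varepsilon$ varies by $O(\sqrt p)$, so we may fix $\varepsilon$. Take $\mathcal H$ as in (3.9), with a matrix $\Phi$ of bounded norm, and set

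$$\mathcal Z(\Phi)=\int e^{-\mathcal H}\prod_{\rm blocks}\prod_sP\big(y_s\,\big|\,\beta'^\top w_s/\sqrt p\big)\,dP_0^{\otimes p}(\beta').$$

Then $\iota$ is the difference of two variables $\ln\mathcal Z(\Phi)$. Also $\iota=-\ln\langle e^{-\mathcal H'}\rangle$, where $\mathcal H'$ and $Z'$ are the Hamiltonian and noise of the added channel. Hence $-\frac12\|Z'\|^2\le\iota\le\langle\mathcal H'\rangle$, and $\iota/p$ is bounded in $L^2$. It suffices to show that $p^{-1}\ln\mathcal Z(\Phi)$ concentrates in probability.

By the Nishimori identity, we may restrict the integral to $|\beta'|\le2$ and assume $|\beta|\le2$. Removing one block changes $\ln\mathcal Z$ by $\ln\langle\prod_sP(y_s|\beta'^\top w_s/\sqrt p)\rangle$, where the bracket is independent of the covariates of that block. By (1.2) and Jensen's inequality, this change is bounded in $L^2$. The bound holds even if different blocks are generated by different signals in the ball. The Efron–Stein and Gaussian Poincaré inequalities give $\operatorname{Var}(\ln\mathcal Z\,|\,\beta)\le Cp$.

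Next change $\beta$ to $\tilde\beta$, first in $\mathcal H$ and then in one block at a time. The first change costs at most $Cp|\beta-\tilde\beta|$ in expectation. By (1.2), the law of each block moves by at most $C|\beta-\tilde\beta|$ in total variation. By the Cauchy–Schwarz inequality, each block costs at most $C|\beta-\tilde\beta|^{1/2}$.

So $p^{-1}\mathbb E[\ln\mathcal Z\,|\,\beta]$ is uniformly Hölder continuous for the norm $|\cdot|$. Such a function of i.i.d. square-integrable coordinates concentrates. Indeed, truncating the coordinates at a large constant changes it little. After truncation, every set of probability at least $1/2$ has a Hamming neighborhood of radius $p^{2/3}$ of probability $1-o(1)$, and this radius is $o(1)$ for $|\cdot|$. ∎
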